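\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\bsA}{\mathcal{A}}
\newcommand{\bsL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Continuous solvability for elliptic operators]{Continuous solvability of equations associated to elliptic operators:\\ a short proof and a counterexample}
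\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J30; Secondary: 35A01, 35B60, 35F35, 46A30.}

\begin{abstract}
Let $A(x,D)$ be an elliptic linear differential operator with smooth coefficients. Moonens and Picon stated that, if $A$ is also canceling, every point has a neighborhood $U$ in which the equation $A^*v=f$ has a continuous solution exactly when $f$ is an $\bsA$-charge. We give a short proof of this characterization, without the canceling condition, on every open set where it is true. These are the open sets that are $A$-convex for supports and on whose test functions $A$ is injective. On any small ball, convex for supports or not, the charges are the distributions for which the equation is continuously solvable on all relatively compact subsets.

The original statement does need a correction: we construct an elliptic and canceling operator for which it fails in every neighborhood of the origin. It holds as stated for operators with unique continuation, which include those with analytic coefficients and those associated to elliptic complexes of vector fields.
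\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^N$ be open, $N\geq2$, let $E$ and $F$ be finite-dimensional Hermitian spaces, and let
\[
A=A(x,D)=\sum_{|\alpha|\leq\nu}a_\alpha(x)\partial^\alpha:C^\infty(\Omega;E)\to C^\infty(\Omega;F)
\]
be an operator of order $\nu\geq1$ with smooth coefficients and principal symbol $a_\nu(x,\xi)=\sum_{|\alpha|=\nu}a_\alpha(x)\xi^\alpha$. It is \emph{elliptic} if $a_\nu(x,\xi)$ is injective for all $x$ and all $\xi\in\R^N\setminus\{0\}$. It is \emph{canceling} (see \cite{VS,HP}) if $\bigcap_{\xi\neq0}a_\nu(x,\xi)[E]=\{0\}$ for all $x$. This paper concerns continuous solutions, in the sense of distributions, of
\begin{equation}\label{eq}
A^*(x,D)v=f,
\end{equation}
where $A^*$ is the formal adjoint of $A$.

\begin{definition}\label{def}
Let $U\subseteq\Omega$ be open.
\begin{enumerate}
\item[(a)] A distribution $f\in\calD'(U;E)$ is an \emph{$\bsA$-charge in $U$} if, for each $\epsilon>0$ and each compact $K\subset U$, there is $\theta>0$ such that
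\begin{equation}\label{charge}
|\la f,\varphi\ra|\leq\theta\sum_{|\alpha|=\nu-1}\|\partial^\alpha\varphi\|_{1}+\epsilon\|A\varphi\|_{1}
\end{equation}
for all $\varphi\in\calD(U;E)$ supported in $K$.
\item[(b)] $U$ has \emph{property} (P) if the distributions $f\in\calD'(U;E)$ for which \eqref{eq} has a solution $v\in C(U;F)$ are exactly the $\bsA$-charges in $U$.
\item[(c)] $U$ is \emph{$A$-convex} (for supports) if, for each compact $K\subset U$, there is a compact $K'\subset U$ such that every $\varphi\in\calD(U;E)$ with $\supp A\varphi\subseteq K$ has $\supp\varphi\subseteq K'$.
\end{enumerate}
\end{definition}

Following the work of Bourgain and Brezis \cite{BB} on the divergence equation, De Pauw and Pfeffer \cite{PP} proved (P) for the gradient. Moonens and Picon treated elliptic systems of vector fields in \cite{MP1}. The main theorem of their later paper \cite[Theorem~1.3]{MP} asserts that
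\begin{itemize}
\item[(S)] \emph{if $A$ is elliptic and canceling, every point of $\Omega$ has an open neighborhood with property} (P).
\end{itemize}
(All references to \cite{MP} are to the arXiv text.) The argument there uses the $L^1$ Sobolev inequality of Hounie and Picon \cite{HP} and a fractional estimate to study a space of functions of bounded $\bsA$-variation. It then identifies that space with the dual of the space of charges and applies the closed range theorem. Closed range arguments also underlie the recent global results for vector fields in \cite{BMPR}.

None of these tools is needed for our main result, and neither is cancellation.

\begin{theorem}\label{main}
Assume that $A$ is elliptic.
\begin{enumerate}
\item[(i)] Every point of $\Omega$ is the center of a ball $U\subseteq\Omega$ such that $f\in\calD'(U;E)$ is an $\bsA$-charge in $U$ if and only if \eqref{eq} has a continuous solution in each open set $V\Subset U$.
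\item[(ii)] An open set $U\subseteq\Omega$ has property \textup{(P)} if and only if it is $A$-convex and $A$ is injective on $\calD(U;E)$. The injectivity holds for all sufficiently small balls about any given point.
\end{enumerate}
\end{theorem}

Part (ii) gives the conclusion of (S) in every case in which it is true. We do not prove (S) in its literal generality, because it is false.

\begin{theorem}\label{counter}
There is an elliptic and canceling operator $A$ of order two on $\R^2$, with smooth coefficients, such that every open neighborhood $U$ of the origin carries an $\bsA$-charge $f\in C^\infty(U;E)$ for which \eqref{eq} has no continuous solution in $U$.
\end{theorem}

The faulty step of \cite{MP} lies in its Section~6, in the proof that the range of the map $\Xi$ is sequentially closed. There the inclusion $\supp g\subseteq K$ is deduced from $\supp Ag\subseteq K$, by treating a parametrix as if it did not enlarge supports. This implication already fails when $A=\nabla$ and $g$ is the indicator function of a ball; $A$-convexity is the correct substitute. The applications given in \cite{MP} remain valid, and we recover them in Section~\ref{sec:app}.

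The proof of Theorem~\ref{main} rests on one observation (Proposition~\ref{prop:dec}). By the Hahn--Banach theorem, a charge is locally of the form $A^*w_j+g_j$, with $\|w_j\|_\infty\leq2^{-j}$ and $g_j$ of lower order. Mollifying each difference $w_j-w_{j+1}$ at its own scale and summing gives a continuous solution up to a lower order error. Standard elliptic theory then removes the error.

The ingredients have a history. Combining duality with a geometric series goes back, in this subject, to \cite{BB}. Mollifying the terms of a series at separate scales is a device of Boccardo, Gallou\"et and Orsina \cite{BGO}, used by Ponce \cite{Po} for the divergence equation with measure data. The commutator bound is due to Friedrichs \cite{Fr}. Convexity for supports and its role in global solvability are due to Malgrange \cite{Ma}; see also \cite[\S10.6]{Ho}. The counterexample uses the method of Pli\'s \cite{Pl} and Cohen (see \cite[\S13.6]{Ho}) for constructing operators without unique continuation. It is carried out in full in Section~\ref{sec:counter}, and the other sections do not depend on it.

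\section{Preliminaries and notations}

We write $\la f,\varphi\ra$ for $\int f\cdot\bar\varphi$ and for its extension to distributions. The notation $V\Subset U$ means that $V$ is open and that $\overline V$ is a compact subset of $U$. Target spaces are omitted when they are clear. Throughout, $p:=N+1$.

For $V$ bounded and $m\geq0$, $W^{-m,p}(V)$ is the Banach space of sums $\sum_{|\alpha|\leq m}\partial^\alpha h_\alpha$ with $h_\alpha\in L^p(V)$, normed by the infimum of $\sum\|h_\alpha\|_p$. The local Sobolev spaces $W^{k,p}_\loc(U)$, $k\in\mathbb Z$, are Fr\'echet spaces in which $\calD(U)$ is dense, and their duals consist of compactly supported distributions. Since $p>N$, we have $W^{1,p}_\loc(U)\subseteq C(U)$.

When $A$ is elliptic, $A^*A$ is a strongly elliptic system of order $2\nu$, and two textbook facts apply (see \cite{Ta}).
\begin{itemize}
\item[(G)] \emph{G\aa rding's inequality.} For $V\Subset\Omega$ there is $C$ such that
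\[
\|\varphi\|_{H^\nu}\leq C(\|A\varphi\|_2+\|\varphi\|_2)\qquad\text{for all }\varphi\in H^\nu_0(V;E).
\]
\item[(R)] \emph{Interior regularity.} If $\varphi\in\calD'(V;E)$ and $A^*A\varphi\in W^{k,p}_\loc(V)$, then $\varphi\in W^{k+2\nu,p}_\loc(V)$. In particular, $\varphi$ is smooth on any open set where $A\varphi=0$.
\end{itemize}
We also use the open mapping theorem in the following form (see \cite{MV}).
\begin{itemize}
\item[(O)] A continuous linear map between Fr\'echet spaces is onto if the closure of the image of every neighborhood of $0$ is a neighborhood of $0$.
\end{itemize}

\section{Elliptic differential operators}

In this section $A$ is elliptic. We solve \eqref{eq} for data in $W^{1-\nu,p}_\loc$, by classical arguments.

\begin{lemma}\label{lem:semi}
If $A$ is injective on $\calD(U;E)$, then for each $g\in W^{1-\nu,p}_\loc(U;E)$ and each $V\Subset U$ there is $u\in W^{1,p}_\loc(V;F)$ with $A^*u=g$ in $V$. The hypothesis holds for all sufficiently small balls $U$ about a given point.
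\end{lemma}

\begin{proof}
If $\varphi\in H^\nu_0(V)$ and $A\varphi=0$, then the extension of $\varphi$ by zero lies in $\calD(U)$ by (R), so $\varphi=0$. By (G) and Rellich's theorem, $\|A\varphi\|_2$ is therefore an equivalent Hilbert norm on $H^\nu_0(V)$. As $g|_V\in H^{-\nu}(V)$, the Riesz representation theorem gives $\varphi\in H^\nu_0(V)$ with $A^*A\varphi=g$ in $V$. By (R), $u:=A\varphi$ belongs to $W^{1,p}_\loc(V)$.

For the last assertion, let $C$ be the constant in (G) for a fixed ball about the point. If $\varphi$ is a test function in the concentric ball of smaller radius $r$ and $A\varphi=0$, Poincar\'e's inequality gives $\|\varphi\|_{H^\nu}\leq C\|\varphi\|_2\leq2Cr\|\varphi\|_{H^\nu}$. Hence $\varphi=0$ when $2Cr<1$.
\end{proof}

\begin{lemma}\label{lem:glob}
If $A$ is injective on $\calD(U;E)$ and $U$ is $A$-convex, then $A^*$ maps $\mathcal X:=W^{1,p}_\loc(U;F)$ onto $\mathcal Y:=W^{1-\nu,p}_\loc(U;E)$.
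\end{lemma}

\begin{proof}
Let $\mathcal O$ be a convex balanced neighborhood of $0$ in $\mathcal X$, and let $M\subseteq\mathcal Y'$ be the polar of $A^*\mathcal O$. For some compact $K\subset U$, the set $\mathcal O$ contains the vector space $\calD(U\setminus K;F)$. Thus each $m\in M$ satisfies $Am=0$ in $U\setminus K$, and is smooth there by (R). Fix $\chi\in\calD(U)$ equal to $1$ near $K$. Then $(1-\chi)m$ is a test function whose image under $A$ is supported in $\supp\chi$. By $A$-convexity, all $m\in M$ are supported in one compact set $K'\subset U$.

Let $g\in\mathcal Y$. Lemma~\ref{lem:semi} and a cutoff give $u\in\mathcal X$ with $A^*u=g$ near $K'$. Choose $t>0$ with $u\in t\mathcal O$. Then $|\la g,m\ra|=|\la A^*u,m\ra|\leq t$ for all $m\in M$, so $g\in t\,\overline{A^*\mathcal O}$ by the bipolar theorem. The closed convex balanced set $\overline{A^*\mathcal O}$ is thus absorbing. By Baire's theorem it is a neighborhood of $0$, and (O) applies.
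\end{proof}

\section{\texorpdfstring{$\bsA$}{A}-charges and their decomposition}

Ellipticity is not used in this section.

\begin{lemma}\label{lem:nec}
If $f\in\calD'(U;E)$ and \eqref{eq} has a continuous solution in each $V\Subset U$, then $f$ is an $\bsA$-charge in $U$. Every $f\in C^\infty(U;E)$ is also an $\bsA$-charge in $U$.
\end{lemma}

\begin{proof}
Let $v$ be a continuous solution near the compact set $K$, and let $w$ be smooth with $|v-w|\leq\epsilon$ on $K$. For $\varphi$ supported in $K$,
\[
|\la f,\varphi\ra|\leq|\la A^*w,\varphi\ra|+|\la v-w,A\varphi\ra|\leq\sup_K|A^*w|\,\|\varphi\|_1+\epsilon\|A\varphi\|_1.
\]
If $f$ is smooth, we have instead $|\la f,\varphi\ra|\leq\sup_K|f|\,\|\varphi\|_1$. In both cases Poincar\'e's inequality $\|\varphi\|_1\leq C_K\sum_{|\alpha|=\nu-1}\|\partial^\alpha\varphi\|_1$ gives \eqref{charge}.
\end{proof}

The next proposition is the core of the proof.

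\begin{proposition}\label{prop:dec}
If $f$ is an $\bsA$-charge in $U$, there is $v\in C(U;F)$ such that $f-A^*v\in W^{1-\nu,p}_\loc(U;E)$.
\end{proposition}

\begin{proof}
We first fix $V\Subset V'\Subset U$ and construct $v$ on $V$.

\emph{Step 1: duality.} For $j\geq0$, let $\theta_j$ be given by \eqref{charge} for $K=\overline{V'}$ and $\epsilon=2^{-j}$. Embed $\calD(V';E)$ in a product of $L^1(V')$ spaces by $\varphi\mapsto(A\varphi,(\partial^\alpha\varphi)_{|\alpha|=\nu-1})$. Give this product the norm $2^{-j}\|h\|_1+\theta_j\sum_\alpha\|h_\alpha\|_1$. By \eqref{charge}, $f$ has norm at most $1$ on the image. The Hahn--Banach theorem and the duality $(L^1)'=L^\infty$ yield
\[
f=A^*w_j+g_j\ \text{ in }V',\qquad\|w_j\|_{L^\infty(V')}\leq2^{-j},
\]
where $g_j$ is a sum of derivatives of order $\nu-1$ of bounded functions. Set $d_j:=w_j-w_{j+1}$. Then
\begin{equation}\label{dj}
\|d_j\|_\infty\leq2^{1-j},\qquad\sum_{j\geq0}d_j=w_0,\qquad A^*d_j=g_{j+1}-g_j\in W^{1-\nu,p}(V').
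\end{equation}

\emph{Step 2: a commutator bound.} Let $\eta_\delta$ be a standard mollifier, with $0<\delta<\dist(V,\partial V')$. We claim that, with $C$ independent of $\delta$,
\begin{equation}\label{comm}
\|A^*(\eta_\delta*d)-\eta_\delta*A^*d\|_{W^{1-\nu,p}(V)}\leq C\|d\|_\infty\qquad\text{for all }d\in L^\infty(V';F).
\end{equation}
Write $A^*d=\sum_{|\alpha|\leq\nu}\partial^\alpha(b_\alpha d)$, where $b_\alpha=(-1)^{|\alpha|}a_\alpha^*$. The difference in \eqref{comm} is $\sum_{|\alpha|\leq\nu}\partial^\alpha r_\alpha$, with
\[
r_\alpha(x)=\int\big(b_\alpha(x)-b_\alpha(y)\big)\,\eta_\delta(x-y)\,d(y)\,dy.
\]
In the integral, $|b_\alpha(x)-b_\alpha(y)|\leq C\delta$. Since $\|\nabla\eta_\delta\|_1\leq C/\delta$, it follows that $|r_\alpha|+|\nabla r_\alpha|\leq C\|d\|_\infty$ on $V$. Placing one derivative on $r_\alpha$ when $|\alpha|=\nu$ gives \eqref{comm}.

\emph{Step 3: summation.} By \eqref{dj}, and because $p<\infty$, we can choose $\delta_j$ so small that
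\[
\|\eta_{\delta_j}*A^*d_j-A^*d_j\|_{W^{1-\nu,p}(V)}\leq2^{-j}.
\]
The series
\[
v:=\sum_{j\geq0}\eta_{\delta_j}*d_j
\]
converges uniformly on $V$, so $v$ is continuous. In $\calD'(V)$ we have
\[
f-A^*v=g_0+\sum_{j\geq0}\big(A^*d_j-A^*(\eta_{\delta_j}*d_j)\big).
\]
By \eqref{comm} and the choice of $\delta_j$, the $j$-th term has norm at most $(1+2C)2^{-j}$ in $W^{1-\nu,p}(V)$. Hence $f-A^*v\in W^{1-\nu,p}(V)$.

\emph{Step 4: patching.} Take a locally finite partition of unity $(\chi_i)$ on $U$, with $\chi_i\in\calD(V_i)$ and $V_i\Subset U$. Let $v_i$ be the function just constructed on $V_i$, and put $v:=\sum_i\chi_iv_i\in C(U;F)$. Then
\[
f-A^*v=\sum_i\big(\chi_i(f-A^*v_i)-[A^*,\chi_i]v_i\big).
\]
Each commutator $[A^*,\chi_i]$ has order at most $\nu-1$, so this locally finite sum belongs to $W^{1-\nu,p}_\loc(U)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By Lemma~\ref{lem:nec}, continuous solvability implies that $f$ is a charge, in both (i) and (ii).

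Conversely, assume that $A$ is injective on $\calD(U;E)$, as is the case for small balls by Lemma~\ref{lem:semi}. Let $f$ be an $\bsA$-charge in $U$. Proposition~\ref{prop:dec} gives $f=A^*v+g$, with $v\in C(U;F)$ and $g\in W^{1-\nu,p}_\loc(U;E)$. By Lemma~\ref{lem:semi}, on any $V\Subset U$ we can write $g=A^*u$ with $u\in W^{1,p}_\loc(V)\subseteq C(V)$. Then $v+u$ is a continuous solution in $V$, which proves (i). If $U$ is $A$-convex, Lemma~\ref{lem:glob} provides such a $u$ on all of $U$, so $U$ has property (P).

Since smooth functions are charges, the remaining implication in (ii) follows from the next lemma.\qed

\begin{lemma}\label{lem:conv}
If \eqref{eq} has a solution $v\in C(U;F)$ for every $f\in C^\infty(U;E)$, then $A$ is injective on $\calD(U;E)$ and $U$ is $A$-convex.
\end{lemma}

\begin{proof}
If $\varphi\in\calD(U;E)$ and $A\varphi=0$, solve $A^*v=\varphi$ to get $\|\varphi\|_2^2=\la v,A\varphi\ra=0$.

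Next fix a compact set $K\subset U$, and let $M$ be the set of $\varphi\in\calD(U;E)$ with $\supp A\varphi\subseteq K$ and $\|A\varphi\|_1\leq1$. For each $f=A^*v\in C^\infty(U;E)$ we have $\sup_{\varphi\in M}|\la f,\varphi\ra|\leq\sup_K|v|<\infty$. By the Banach--Steinhaus theorem, $M$ is equicontinuous on the Fr\'echet space $C^\infty(U;E)$. Its elements are therefore supported in one compact subset of $U$, and so are their scalar multiples.
\end{proof}

\section{An operator with no \texorpdfstring{$A$}{A}-convex neighborhood}\label{sec:counter}

To prove Theorem~\ref{counter}, we perturb the Cauchy--Riemann operator inside a sequence of thin disjoint strips that accumulate on a half-line. Each strip will carry a test function that solves the homogeneous equation except near the origin.

\subsection{A model on the cylinder}
Let $\bbT=\R/2\pi\mathbb Z$, let $(s,t)$ be the coordinates on $\R\times\bbT$, and put $L:=\partial_s+i\partial_t$.

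\begin{lemma}\label{lem:model}
There are functions $u^{(n)}\in C^\infty(\R\times\bbT;\bbC^{10})$ and first order $10\times10$ systems $Q_n$, whose coefficients are smooth and tend to $0$ locally uniformly with all derivatives, such that
\[
Lu^{(n)}=Q_nu^{(n)},\qquad\{s=0\}\subseteq\supp u^{(n)}\subseteq\{s\leq0\}.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. The constants below may depend on $\epsilon$, but not on $k$ or $k_0$.

\emph{Step 1: exact solutions.} Put $T:=i\partial_t$. For $u=(y_0,\dots,y_4,\tilde y_0,\dots,\tilde y_4)$, consider the system
\begin{equation}\label{sys}
\begin{aligned}
Ly_l&=\epsilon Ty_{l+1},&\qquad L\tilde y_l&=\epsilon T\tilde y_{l+1}\qquad(0\leq l\leq3),\\
Ly_4&=-\epsilon(sTy_0+T\tilde y_0),&\qquad L\tilde y_4&=-\epsilon(sT\tilde y_0+y_0).
\end{aligned}
\end{equation}
We abbreviate it as $Lu=\epsilon Su$. The operator $S$ does not depend on $\epsilon$ and contains no derivative in $s$.

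The Schwartz function $Y(x):=\int_\R e^{ix\xi-\xi^6/6}\,d\xi$ satisfies $Y(0)>0$ and, by an integration by parts, $Y^{(5)}(x)=-xY(x)$. For integers $k\geq1$, set
\[
s_k:=-k^{-2},\qquad\tau_k:=(\epsilon k^4)^{-1/6},\qquad e_k:=\exp\big(-2k^2-k^4(s+it)\big),
\]
so that $Le_k=0$ and $Te_k=k^4e_k$. Let $u_k$ have the components
\[
y_l=\tau_k^l\,Y^{(l)}\big(\tau_k^{-5}(s-s_k)\big)\,e_k,\qquad\tilde y_l=k^{-2}y_l\qquad(0\leq l\leq4).
\]
Then $Ly_l=\epsilon k^4y_{l+1}$ for $l\leq3$, and $Ly_4=-\epsilon k^4(s+k^{-2})y_0$. These identities and their multiples by $k^{-2}$ show that $u_k$ solves \eqref{sys}.

\emph{Step 2: gluing.} Let $I_k:=[s_k-k^{-4},s_k+k^{-4}]$. As $s_{k+1}-s_k\sim2k^{-3}$, these intervals are disjoint for $k\geq k_0$ when $k_0$ is large. Choose a smooth $h$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$, and put $h_k(s):=h(k^4(s-s_k))$. Define
\[
\chi_{k_0}:=1-h_{k_0+1},\qquad\chi_k:=h_{k-1}-h_{k+1}\quad(k>k_0),\qquad u:=\sum_{k\geq k_0}\chi_ku_k.
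\]
The sum is locally finite in $\{s<0\}$ and vanishes for $s\geq0$. For $k>k_0$, on $\supp\chi_k$ we have $s=s_k+O(k^{-3})$, hence $|e_k|=e^{-k^2+O(k)}$. Differentiation only introduces powers of $k$, so $u$ is smooth across $s=0$. Moreover,
\[
Lu-\epsilon Su=\sum_{k\geq k_0}\chi_k'u_k=:R,
\]
and $R$ vanishes outside the middle halves of the intervals $I_k$. On $I_k\times\bbT$ we have $\chi_k=1$, and the only other terms present are those with index $j=k\pm1$.

\emph{Step 3: the error is negligible.} Call a sequence of functions on the sets $I_k\times\bbT$ \emph{negligible} if each of its derivatives, including that of order zero, is $O(k^{-m})$ for every $m$. For $j=k\pm1$ and $s\in I_k$,
\[
\log|e_j/e_k|=\frac{(j^2-k^2)^2}{k^2}-(j^4-k^4)(s-s_k)=O(1),
\]
while
\[
\tau_j^{-5}|s-s_j|\geq c\,k^{10/3}k^{-3}=c\,k^{1/3}.
\]
Since $Y$ is a Schwartz function, $u_{k\pm1}/e_k$ is negligible, and so is $R/e_k$. On the other hand, $\tau_k^{-5}|s-s_k|=O(k^{-2/3})$ on $I_k$. The first component $y_0$ of $u$ therefore satisfies
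\[
y_0/e_k=Y\big(\tau_k^{-5}(s-s_k)\big)+\text{negligible},\qquad|y_0/e_k|\geq Y(0)/2
\]
on $I_k\times\bbT$, for all $k\geq k_0$, if $k_0$ is large. Each derivative of $y_0/e_k$ is bounded by a power of $k$.

Define $b:=R/y_0$ on the sets $I_k\times\bbT$, $k\geq k_0$, and $b:=0$ elsewhere. By the above, $b$ is negligible. Hence $b$ is smooth on $\R\times\bbT$, and tends to $0$ uniformly with all derivatives as $k_0\to\infty$. We have
\[
Lu=Qu,\qquad\text{where }Qu:=\epsilon Su+y_0\,b.
\]
The support of $u$ contains $I_k\times\bbT$ for all $k\geq k_0$, hence also the circle $\{s=0\}$. To finish, take $\epsilon=1/n$, and then $k_0$ so large that $\|b\|_{C^n}\leq1/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{counter}}
Identify $\R^2$ with $\bbC$. Let $(\ell_j)_{j\geq1}$ be a sequence of positive rationals in which each positive rational occurs infinitely often. Put
\[
\delta_j:=4^{-j},\qquad r_j:=1-e^{-\ell_j/\delta_j},\qquad\Phi_j(\omega):=\delta_j\big(4i-\log(1-\omega)\big).
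\]
The map $\Phi_j$ sends the unit disc conformally into the strip $\{2\delta_j<\operatorname{Im}z<6\delta_j\}$, and these strips are pairwise disjoint. The formula $z=\Phi_j(r_je^{s+it})$, for $s<-\log r_j$, defines conformal coordinates $(s,t)$ on an open subset $G_j$ of the $j$-th strip. In these coordinates $L=\gamma_j\partial_{\bar z}$, where $\gamma_j$ is smooth and nowhere zero on $G_j$.

Choose $\rho_j\in\calD(G_j)$ equal to $1$ near the compact set $\{-2\leq s\leq0\}$, and regard $B_j:=\rho_j\gamma_j^{-1}Q_{n_j}$ as an operator on $\R^2$. By Lemma~\ref{lem:model}, we can take $n_j$ so large that the three matrix coefficients of $B_j$ have $C^j(\R^2)$ norm at most $2^{-j-2}$. Then
\[
P:=\partial_{\bar z}-\sum_{j\geq1}B_j
\]
is a $10\times10$ system with smooth coefficients. It is elliptic, because the symbol of $\partial_{\bar z}$ has modulus $|\xi|/2$ and the principal symbol of the sum has norm at most $\sqrt2\,|\xi|/4$. Set
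\[
A:=(\partial_1P,\partial_2P),\qquad E:=\bbC^{10},\qquad F:=E\times E.
\]
This operator is elliptic of order two. The images of its principal symbol at $\xi=(1,0)$ and $\xi=(0,1)$ are $E\times\{0\}$ and $\{0\}\times E$, so it is canceling.

Let $\kappa(s)$ be smooth, equal to $0$ for $s\leq-2$ and to $1$ for $s\geq-1$. Let $\varphi_j\in\calD(G_j;E)$ be given by $\kappa u^{(n_j)}$ in the coordinates $(s,t)$. For $|\omega|\leq r_j$ we have $e^{-\ell_j/\delta_j}\leq|1-\omega|\leq2$, and the point $(s,t)=(0,0)$ is $z=\ell_j+4i\delta_j$. Hence
\begin{equation}\label{supp1}
\ell_j+4i\delta_j\in\supp\varphi_j\subseteq[-\delta_j,\ell_j]\times[2\delta_j,6\delta_j].
\end{equation}
Since the strips are disjoint, $P\varphi_j=\gamma_j^{-1}(L-Q_{n_j})(\kappa u^{(n_j)})$. This function is supported in $\{-2\leq s\leq-1\}$, where $|\omega|\leq\frac12$ and so $|\log(1-\omega)|\leq1$. Hence
\begin{equation}\label{supp2}
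\supp A\varphi_j\subseteq\{|z|\leq5\delta_j\}.
\end{equation}

Now let $U$ be any open neighborhood of $0$. Let $K\subset U$ be a closed disc of positive radius centered at $0$, and let $[0,\ell^*)$, with $0<\ell^*\leq\infty$, be the largest interval of this form contained in $U$. Suppose that a compact set $K'\subset U$ satisfies Definition~\ref{def}(c) for this $K$. Fix a rational $\ell\in(0,\ell^*)$. For all large $j$ with $\ell_j=\ell$, \eqref{supp1} and \eqref{supp2} give $\varphi_j\in\calD(U;E)$ and $\supp A\varphi_j\subseteq K$, so that $\ell+4i\delta_j\in K'$. Letting $j\to\infty$, we obtain $\ell\in K'$. Thus $K'$ contains $[0,\ell^*)$, which lies in no compact subset of $U$.

This contradiction shows that $U$ is not $A$-convex. By Lemma~\ref{lem:conv}, there is $f\in C^\infty(U;E)$ for which \eqref{eq} has no continuous solution in $U$. By Lemma~\ref{lem:nec}, this $f$ is an $\bsA$-charge in $U$.\qed

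\section{Application: unique continuation and complexes of vector fields}\label{sec:app}

Say that $A$ has \emph{unique continuation} if every smooth solution of $A\varphi=0$ in a connected open set that vanishes on a nonempty open subset vanishes identically. For such operators (S) is true as stated, with no cancellation and no smallness of the neighborhood.

\begin{corollary}\label{cor:uc}
If $A$ is elliptic and has unique continuation, then every open ball $U\subseteq\Omega$ has property \textup{(P)}.
\end{corollary}

\begin{proof}
A test function in $U$ vanishes near $\partial U$. If $A\varphi=0$ in $U$, it follows that $\varphi=0$. If $A\varphi=0$ outside a smaller closed concentric ball $K$, it follows that $\varphi=0$ on the connected shell $U\setminus K$. Hence Theorem~\ref{main}(ii) applies.
\end{proof}

This covers all elliptic operators with real-analytic coefficients, since the solutions of $A^*A\varphi=0$ are then analytic \cite{MN}.

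It also covers the examples of \cite{MP1,MP}. Let $\bsL=\{L_1,\dots,L_n\}$ be smooth complex vector fields on $\Omega$, with symbols $\lambda_j(x,\xi)$. Assume that the system is elliptic, which means that $q(x,\xi):=\sum_j|\lambda_j(x,\xi)|^2>0$ for all real $\xi\neq0$. On functions with values in $\Lambda^k\bbC^n$, define
\[
d_{\bsL,k}\sum_I\varphi_I\,dx_I:=\sum_{I,j}(L_j\varphi_I)\,dx_j\wedge dx_I,
\]
with the convention $d_{\bsL,-1}=0$.

\begin{corollary}\label{cor:vf}
For $0\leq k\leq n$ and $A=(d_{\bsL,k},d^*_{\bsL,k-1})$, every open ball $U\subseteq\Omega$ has property \textup{(P)}. That is, the equation $d^*_{\bsL,k}u+d_{\bsL,k-1}v=f$ has a continuous solution $(u,v)$ in $U$ if and only if $f$ is an $\bsA$-charge in $U$.
\end{corollary}

\begin{proof}
Let $\sigma$ denote exterior multiplication by $\sum_j\lambda_j(x,\xi)\,dx_j$. Then $\sigma^*\sigma+\sigma\sigma^*=q(x,\xi)\,\mathrm{Id}$. So $A$ is elliptic, and the principal part of $A^*A$ is $-q(x,\partial)\,\mathrm{Id}$, where $q(x,\cdot)$ is a real positive definite quadratic form with smooth coefficients. A solution of $A\varphi=0$ thus satisfies $|q(x,\partial)\varphi|\leq C(|\varphi|+|\nabla\varphi|)$ locally. By Aronszajn's theorem \cite{Ar}, a vector-valued function that satisfies such an inequality on a connected open set, and vanishes on a nonempty open subset, is zero. Hence Corollary~\ref{cor:uc} applies.
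\end{proof}

This contains \cite[Theorem~1.2]{MP1}, which is the case $k=0$, and both corollaries of \cite[Section~7]{MP}. It also includes the degrees $k=1$ and $k=n-1$, which are excluded there for lack of cancellation.

\end{document}
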